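\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\depth}{depth}

\title{One Layer at a Time: Embedding $k$-Outerplanar Graphs\\
into Trees with Linear Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Conroy, Eliot, Le, and Vinayak~\cite{CCELV26} recently proved that
$k$-outerplanar graphs embed into a distribution over trees with expected
distortion $k^{O(1)}$. Their proof removes half of the layers in each round,
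and it depends on stochastic shortcut partitions and on Steiner point removal
in planar graphs.

We give a short proof whose only black box is the classical random partition
of Klein, Plotkin, and Rao. We remove one layer per round, and show that a
round \emph{adds} a constant to the distortion instead of multiplying it by a
constant. The resulting bound is $O(k)$, which is optimal.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with positive edge lengths and shortest-path
metric $d_G$. A \emph{dominating tree} for a set $X\subseteq V(G)$ is an
edge-weighted tree $\tau$ whose vertex set contains $X$ and which satisfies
$d_\tau(u,v)\ge d_G(u,v)$ for all $u,v\in X$.\footnote{The other vertices of
$\tau$ are \emph{Steiner vertices}. If they are unwanted, they can be removed
at the price of a factor $8$~\cite{Gupta01}.}
A random dominating tree has \emph{expected distortion} at most $D$ if
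\[
  \E[d_\tau(u,v)]\le D\cdot d_G(u,v)\qquad\text{for all }u,v\in X.
\]
Every $n$-vertex graph admits $D=O(\log n)$~\cite{FRT04}, and nothing better
is possible even for series-parallel graphs~\cite{GNRS04}.

\paragraph{Embedding $k$-outerplanar graphs.}
A plane graph is $k$-outerplanar if deleting the vertices of the outer face
$k$ times leaves nothing. For these graphs the distortion can be made
independent of $n$. Gupta, Newman, Rabinovich, and Sinclair~\cite{GNRS04}
obtained $O(1)$ for $k=1$. Chekuri, Gupta, Newman, Rabinovich, and
Sinclair~\cite{CGNRS06} obtained $2^{O(k)}$ in general. Chang, Conroy, Eliot,
Le, and Vinayak~\cite{CCELV26} lowered this to $O(k^c)$ for a large
unspecified constant $c$. The known lower bound is
$\Omega(k)$~\cite{GNRS04,CJLV08}.

These upper bounds carry over to embeddings into $\ell_1$. For that target, a
recent preprint~\cite{OpenAI26} gives constant distortion for all planar
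graphs. By the lower bounds above, the same cannot hold for trees.

The polynomial bound rests on stochastic shortcut partitions~\cite{CCCLPP25},
constant-distortion Steiner point removal~\cite{CCLMST24}, and the embedding
of $2$-outerplanar graphs~\cite{CGNRS06}. This suggests the following
question.

\begin{question}\label{q:main}
Does the polynomial bound have an elementary proof, and what is the right
exponent?
\end{question}

\subsection{Our Contribution}

We answer both parts of Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Every connected edge-weighted $k$-outerplanar graph has a random dominating
tree for its vertex set with expected distortion $O(k)$.
\end{theorem}

This is the main theorem of~\cite{CCELV26} with $c=1$, and it matches the
lower bound. The proof uses none of the three tools listed above. Apart from
the Klein--Plotkin--Rao partition (Theorem~\ref{thm:kpr}), everything we need
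is proved here, including the outerplanar case. The same tree also handles
$k$-shell instances (Section~\ref{sec:shell}).

\subsection{Technical Ideas}

\paragraph{Why the losses used to multiply.}
In both \cite{CGNRS06} and \cite{CCELV26}, the output of one constant-distortion
step becomes the input of another. The first paper composes $k$ such steps.
The second composes only $O(\log k)$, but each step must then return a planar
graph with half as many layers. This is the purpose of its Steiner graph and
of Steiner point removal.

\paragraph{Never embed a distorted metric again.}
Let $T$ be the outer layer. We embed $T$ into a tree once, using the true
distances of $G$. Independently, we cut the remaining vertices into clusters
that are small compared with their distance to $T$. The shortest paths between
the vertices of such a cluster avoid $T$, so they form a graph with fewer
layers in which the cluster keeps its true distances. We embed that graph
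recursively and hang its tree from the nearest vertex of $T$. A pair that
stays in one cluster loses nothing in this round.

\paragraph{A second invariant.}
A pair $u,v$ at distance about $m$ from $T$ is separated with probability
$O(d_G(u,v)/m)$. We can therefore afford a detour of length $O(m)$. The detour
passes through the trees of two clusters, and the distortion bound alone would
charge $O(km)$ for this, which would again make the losses multiply. So we
also prove that expected tree distances are at most a constant times the
\emph{diameter} of the graph, whatever the value of $k$. This holds because
the diameter drops by a factor $4$ in each recursive call. The distortion then
satisfies $s_k\le s_{k-1}+O(1)$.

\paragraph{What is borrowed.}
Hanging clusters from a distinguished set, at a scale given by their distance
to it, is the idea of the Peeling Lemma of Lee and Sidiropoulos~\cite{LS09}
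and is central to~\cite{CCELV26}. Partitions of this kind go back to work on
extension problems~\cite{CKR04,LN05}. Geometrically shrinking diameters are
familiar from Bartal's embedding~\cite{Bartal96}. The embedding of a single
face (Lemma~\ref{lem:face}) is due to~\cite{LS09}, and our proof of it follows
Englert et al.~\cite{EGKRTT14} and~\cite{GNRS04}. What is new is the recursion
of Section~\ref{sec:big} and its additive analysis.

\subsection{Notations and Preliminaries}

Graphs are finite and have positive edge lengths $w(\cdot)$. Subgraphs inherit
lengths and drawings. For $C\subseteq V(G)$ we write
$\diam_G(C)=\max_{u,v\in C}d_G(u,v)$, and $\diam(G)=\diam_G(V(G))$.

For a plane graph $G$, put $G^1=G$. Let the \emph{layer} $L_i$ be the set of
vertices on the outer face of $G^i$, and let $G^{i+1}=G^i-L_i$. We write
$\depth_G(v)=i$ for $v\in L_i$. Thus $G$ is $k$-outerplanar when all depths
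are at most $k$.

\begin{observation}\label{obs:depth}
If $H$ is a subgraph of $G-L_1$, then $\depth_H(v)\le\depth_G(v)-1$ for all
$v\in V(H)$.
\end{observation}
\begin{proof}
A vertex on the outer face of a plane graph is on the outer face of every
subgraph that contains it. Induction on $i$ then gives $H^i\subseteq G^{i+1}$.
\end{proof}

\begin{theorem}[Klein, Plotkin, and Rao \cite{KPR93,Rao99}; see
{\cite[Section~2.1]{KLR19}} for this form]\label{thm:kpr}
There is an absolute constant $\beta\ge1$ with the following property. For
every connected planar graph $G$ and every $\Delta>0$, there is a random
partition of $V(G)$ in which every part $P$ has $\diam_G(P)\le\Delta$, and any
two vertices $u,v$ are separated with probability at most
$\beta\, d_G(u,v)/\Delta$.
\end{theorem}

We call this a \emph{$\Delta$-partition}. We may assume that its parts induce
connected subgraphs. Indeed, split each part into its components. If $u$ and
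$v$ are now separated, then the ends of some edge on a fixed shortest $u$--$v$
path were separated before, and the union bound gives the same probability
estimate. When $\Delta\ge\diam(G)$ we use the partition $\{V(G)\}$.

\section{The Big Picture}\label{sec:big}

Let $G$ be a connected plane graph. We call the vertices of $T=L_1$
\emph{terminals} and write $h(v)=d_G(v,T)$. The construction uses two lemmas,
proved in Sections~\ref{sec:cluster} and~\ref{sec:face}. Neither involves the
number of layers.

\begin{lemma}[Clusters]\label{lem:cluster}
Let $\gamma=35\beta$. There is a random partition $\cC$ of $V(G)$ into
\emph{clusters}, with each terminal forming its own cluster, such that:
\begin{enumerate}
\item $\diam_G(C)\le h(v)/8$ whenever $v\in C\in\cC$.
\item $\max\{h(u),h(v)\}\cdot\Pr[\cC\text{ separates }u\text{ and }v]
      \le\gamma\, d_G(u,v)$ for all $u,v\in V(G)$.
\end{enumerate}
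\end{lemma}

\begin{lemma}[Outer face]\label{lem:face}
Let $\alpha=3080\beta^2$. There is a random dominating tree $\tau_T$ for $T$
such that $\E[d_{\tau_T}(s,t)]\le\alpha\, d_G(s,t)$ for all $s,t\in T$.
\end{lemma}

The whole embedding is the procedure in Figure~\ref{fig:alg}. The graphs $H_C$
may overlap, but their trees are kept disjoint. A vertex $v\in C$ is
identified with its copy in $\tau_C$, and all other vertices of $\tau_C$ count
as Steiner vertices. For a terminal cluster $C=\{t\}$ we have $r_C=t_C=t$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.9\linewidth}
\underline{\textsc{PeelAndHang}$(G)$}:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Sample $\cC$ from Lemma~\ref{lem:cluster} and, independently, $\tau_T$
      from Lemma~\ref{lem:face}.
\item For each $C\in\cC$, let $r_C$ be a vertex of $C$ nearest to $T$, and let
      $t_C$ be a terminal nearest to $r_C$.
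\item For each non-terminal cluster $C$:\\
      \hspace*{1.5em}$H_C\gets C$ together with one shortest path of $G$ for
      each pair in $C$;\\
      \hspace*{1.5em}$\tau_C\gets\textsc{PeelAndHang}(H_C)$, with fresh
      randomness;\\
      \hspace*{1.5em}join $r_C\in\tau_C$ to $t_C\in\tau_T$ by an edge of length
      $h(r_C)$.
\item Return the resulting tree $\tau$.
\end{enumerate}
\end{minipage}}
\caption{The embedding. If all vertices are terminals, it makes no recursive
call.}
\label{fig:alg}
\end{figure}

\begin{claim}\label{clm:hull}
For every non-terminal cluster $C$, the graph $H_C$ is a connected subgraph of
$G-T$. Moreover, $d_{H_C}=d_G$ on $C$, and $\diam(H_C)\le h(r_C)/4$.
\end{claim}
\begin{proof}
Connectivity and the equality of distances hold by construction. Let
$\delta=\diam_G(C)$, so that $\delta\le h(r_C)/8$. Every vertex of $H_C$ is
within distance $\delta/2$ of $C$ in $H_C$, so
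$\diam(H_C)\le2\delta\le h(r_C)/4$. In particular, every vertex of $H_C$ is at
distance less than $h(r_C)$ from $r_C$, and so it is not a terminal.
\end{proof}

Theorem~\ref{thm:main} is bound~\eqref{eq:B} below, since $\depth_G(u)\le k$.

\begin{theorem}\label{thm:tree}
Let $a=2\alpha+4$ and $b=\alpha+(5\alpha+4)\gamma$. For every connected plane
graph $G$, \textsc{PeelAndHang}$(G)$ returns a dominating tree $\tau$ for
$V(G)$ such that, for all $u,v\in V(G)$,
\begin{align}
  \E[d_\tau(u,v)]&\le a\cdot\diam(G),\tag{A}\label{eq:A}\\
  \E[d_\tau(u,v)]&\le b\cdot\depth_G(u)\cdot d_G(u,v).\tag{B}\label{eq:B}
\end{align}
\end{theorem}

\begin{proof}
We use induction on the number of vertices. By Claim~\ref{clm:hull}, the
hypothesis applies to every $H_C$. Fix $u\ne v$, and let
$m=\max\{h(u),h(v)\}$, so that $m\le\diam(G)$. Condition on $\cC$, and let $C$
and $C'$ be the clusters of $u$ and $v$.

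\medskip\noindent\textbf{Case 1: $C=C'$.}
This cluster is non-terminal, and
$d_\tau(u,v)=d_{\tau_C}(u,v)\ge d_{H_C}(u,v)=d_G(u,v)$. By induction,
Claim~\ref{clm:hull}, and Observation~\ref{obs:depth},
\begin{align}
  \E[d_\tau(u,v)\mid\cC]&\le a\cdot\diam(H_C)\le a\cdot\diam(G),
     \label{eq:sameA}\\
  \E[d_\tau(u,v)\mid\cC]&\le b\cdot(\depth_G(u)-1)\cdot d_G(u,v).
     \label{eq:sameB}
\end{align}

\medskip\noindent\textbf{Case 2: $C\ne C'$.}
Now
\[
  d_\tau(u,v)=d_\tau(u,t_C)+d_{\tau_T}(t_C,t_{C'})+d_\tau(t_{C'},v).
\]
The first term is $0$ if $u$ is a terminal, and is
$d_{\tau_C}(u,r_C)+d_G(r_C,t_C)$ otherwise. The third term is symmetric. Each
term is thus at least the corresponding distance in $G$, and
$d_\tau(u,v)\ge d_G(u,v)$ by the triangle inequality.

For the upper bounds, we apply~\eqref{eq:A} to $H_C$ when $u$ is not a
terminal. In either case we get
\[
  \E[d_\tau(u,t_C)\mid\cC]\le a\cdot\frac{h(r_C)}4+h(r_C)
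  \le\Bigl(\frac a4+1\Bigr)m,
\]
and likewise for $v$. Since $\tau_T$ is independent of $\cC$ and
$2(a/4+1)=\alpha+4$, it follows that
\[
  \E[d_\tau(u,v)\mid\cC]\le(\alpha+4)\,m+\alpha\, d_G(t_C,t_{C'}).
\]
We bound $d_G(t_C,t_{C'})$ in two ways. It is at most $\diam(G)$. It is also
at most $d_G(u,v)+4m$, because $d_G(u,t_C)\le\diam_G(C)+h(r_C)\le2m$ and
likewise for $v$. Hence
\begin{align}
  \E[d_\tau(u,v)\mid\cC]&\le(2\alpha+4)\diam(G)=a\cdot\diam(G),
     \label{eq:cutA}\\
  \E[d_\tau(u,v)\mid\cC]&\le\alpha\, d_G(u,v)+(5\alpha+4)\,m.
     \label{eq:cutB}
\end{align}

\medskip\noindent\textbf{Averaging over $\cC$.}
Inequalities \eqref{eq:sameA} and \eqref{eq:cutA} give \eqref{eq:A}. By
Lemma~\ref{lem:cluster}, $m\cdot\Pr[C\ne C']\le\gamma\, d_G(u,v)$. So
\eqref{eq:sameB} and \eqref{eq:cutB} give
\[
  \E[d_\tau(u,v)]\le b\,(\depth_G(u)-1)\,d_G(u,v)
   +\bigl(\alpha+(5\alpha+4)\gamma\bigr)d_G(u,v),
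\]
which is \eqref{eq:B}.
\end{proof}

\section{Clustering Away from the Terminals}\label{sec:cluster}

As in~\cite{CCELV26}, we cut $G$ into random rings around $T$ and then cut
each ring. For us, an ordinary $\Delta$-partition suffices in the second step.

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Choose $\theta\in[0,1)$ uniformly. The non-terminals are partitioned into the
rings
\[
  R_i=\{v:2^{i+\theta}\le h(v)<2^{i+1+\theta}\},\qquad i\in\mathbb{Z}.
\]
For each nonempty ring $R_i$, draw a fresh $2^{i-3}$-partition of $G$ and
intersect its parts with $R_i$. The nonempty intersections and the single
terminals are the clusters. Every $v\in R_i$ satisfies
$h(v)/32<2^{i-3}\le h(v)/8$, which gives Property~1.

For Property~2, let $m=h(u)\ge h(v)$ and $d=d_G(u,v)$. If $m\le 2d$ there is
nothing to prove. Otherwise $h(v)\ge m-d>m/2$, and $u$ and $v$ fall into
different rings with probability at most
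\[
  \log_2\frac{h(u)}{h(v)}\le\frac{h(u)-h(v)}{h(v)\ln2}\le\frac{3d}{m}.
\]
If both fall into $R_i$, they are separated with conditional probability at
most $\beta d/2^{i-3}\le32\beta d/m$. Finally, $3+32\beta\le\gamma$.
\end{proof}

\section{Embedding the Outer Face}\label{sec:face}

To prove Lemma~\ref{lem:face}, we contract $G$ onto its terminals and embed
the resulting outerplanar graph. Both steps are known, and we give short
proofs.

\subsection{Step 1: Contracting onto the terminals}

The labeling process below is that of Englert et al.~\cite{EGKRTT14}. We
settle for a weaker dependence on $\beta$, which lets the analysis look at
only three scales at a time.

\begin{lemma}\label{lem:retract}
There is a random map $f\colon V(G)\to T$ that fixes every terminal, such that
each set $f^{-1}(t)$ induces a connected subgraph and every edge $uv$
satisfies $\E[d_G(f(u),f(v))]\le385\beta^2\,d_G(u,v)$.
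\end{lemma}

\begin{proof}
Rescale so that all edges have length greater than $1$. For each integer
$j\ge-1$, independently draw a $2^j$-partition $\cP_j$ with connected parts.
The parts of $\cP_{-1}$ and $\cP_0$ are singletons.

In round $0$, each terminal $t$ receives the label $f(t)=t$. In round $j\ge1$,
consider each part $P\in\cP_j$ that already contains a labeled vertex, and
each component $K$ of the subgraph induced by the unlabeled vertices of $P$.
Since $P$ is connected, $K$ has a neighbor in $P$ that was labeled in an
earlier round. Give the label of one such neighbor to all of $K$.

Each label class stays connected, and every vertex is labeled once
$2^j\ge\diam(G)$. After round $j$, each part of $\cP_j$ is either entirely
labeled or entirely unlabeled. By induction on $j$, a vertex $x$ labeled in
round $j$ has $d_G(x,f(x))<2^{j+1}$.

Fix an edge $uv$, and let $d=d_G(u,v)$ and $m=\max\{h(u),h(v)\}$. If $m=0$,
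then $f$ fixes both ends, so assume $m>0$. Fix a nearest terminal for each of
$u$ and $v$. For $j\ge1$, let $F_j$ be the event that $f(u)\ne f(v)$ and the
later of $u,v$ is labeled in round $j$. On $F_j$ we have
$d_G(f(u),f(v))\le d+2^{j+2}$ and $m<2^{j+1}$. Moreover, $F_j$ implies both of
the following.
\begin{itemize}
\item \emph{$\cP_{j-1}$ or $\cP_j$ separates $u$ from $v$.} Otherwise both are
  unlabeled after round $j-1$. In round $j$ they then lie in one component $K$
  and receive the same label. This event has probability at most
  $3\beta d/2^j$.
\item \emph{$\cP_{j-2}$ separates $u$ or $v$ from its nearest terminal.} For
  $j\le2$ this holds because $m>0$. For $j\ge3$, both would otherwise be
  labeled by the end of round $j-2$. This event has probability at most
  $8\beta m/2^j$.
\end{itemize}
The two events depend on different partitions, so
$\Pr[F_j]\le24\beta^2dm/4^j$. Therefore
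\[
  \E[d_G(f(u),f(v))]
  \le d+\sum_{j:\,2^{j+1}>m}2^{j+2}\cdot\frac{24\beta^2dm}{4^j}
  \le d+96\beta^2dm\cdot\frac4m\le385\beta^2d.\qedhere
\]
\end{proof}

\subsection{Step 2: Embedding an outerplanar graph}

Following~\cite{GNRS04}, we arrange that every ear is much longer than the
edge it is attached to, and then cut each ear at random. The greedy
spanner~\cite{ADDJS93} provides the required slack.

\begin{lemma}\label{lem:outerplanar}
Every connected outerplanar graph $M$ has a random spanning tree with expected
distortion at most $8$.
\end{lemma}

\begin{proof}
Scan the edges in order of nondecreasing length. Keep an edge $xy$ unless the
edges kept so far contain an $x$--$y$ path of length at most $2w(xy)$. The
kept graph $S$ satisfies $d_S\le2d_M$. On any cycle $Z$ of $S$, the edge
scanned last is a longest one, and the rest of $Z$ is more than twice as long
as that edge. Hence
\begin{equation}\label{eq:slack}
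  w(Z)>3w(e)\qquad\text{for every edge $e$ of $Z$.}
\end{equation}

It suffices to find a random spanning tree $\tau$ of $S$ with
$\E[d_\tau(u,v)]\le4w(uv)$ for every edge $uv$ of $S$. We can do this for each
block separately. A block is a single edge or a polygon with non-crossing
chords. By adding its bounded faces one at a time, we can build it from a
single edge by repeatedly attaching an \emph{ear}: a path $Q$ with new inner
vertices whose ends $x,y$ are already adjacent. By~\eqref{eq:slack},
$w(Q)>2w(xy)$.

Keep the first edge. From each ear, independently delete one edge, chosen with
probability proportional to its length. At every stage, what remains is a
spanning tree of the graph built so far, and later ears do not change its
distances. So $d_\tau(x,y)$ is independent of the choice made in $Q$, and by
induction its expectation is at most $4w(xy)$. If the edge $uv$ of $Q$ is
deleted, then $d_\tau(u,v)\le w(Q)+d_\tau(x,y)$. Thus
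\[
  \E[d_\tau(u,v)]\le w(uv)+\frac{w(uv)}{w(Q)}\bigl(w(Q)+4w(xy)\bigr)
  \le4w(uv).\qedhere
\]
\end{proof}

\subsection{Proving Lemma~\ref{lem:face}}

Sample $f$ from Lemma~\ref{lem:retract} and contract each set $f^{-1}(t)$ to
$t$, discarding loops and parallel edges. This gives a connected graph $M$ on
$T$. Give each edge $st$ of $M$ the length $d_G(s,t)$, so that $d_M\ge d_G$ on
$T$.

The graph $M$ is outerplanar. To see this, add a vertex in the outer face of
$G$ and join it to all terminals. The contractions preserve planarity, and
afterwards the new vertex is adjacent to every vertex of $M$. Deleting it
leaves all of $M$ on one face.

For $s,t\in T$, the map $f$ sends a shortest $s$--$t$ path of $G$ to an
$s$--$t$ walk in $M$. Summing Lemma~\ref{lem:retract} along the path gives
$\E[d_M(s,t)]\le385\beta^2d_G(s,t)$. Now let $\tau_T$ be the random spanning
tree of $M$ from Lemma~\ref{lem:outerplanar}. Then $d_{\tau_T}\ge d_M\ge d_G$
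on $T$, and
\[
  \E[d_{\tau_T}(s,t)]\le8\,\E[d_M(s,t)]\le\alpha\, d_G(s,t).
\]
This proves Lemma~\ref{lem:face} and completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Extension to $k$-Shell Instances}\label{sec:shell}

In a $k$-shell instance the plane graph may have any number of layers, but
each pair of interest has an endpoint in the outer $k$ layers. A separate
construction in~\cite{CCELV26} gives these pairs expected stretch $k^{O(1)}$.
Our tree already gives them $O(k)$, for all $k$ at once.

\begin{theorem}
Every connected plane graph $G$ has a random dominating tree $\tau$ for $V(G)$
such that, for every $k$ and every pair $u,v$ with an endpoint in
$L_1\cup\dots\cup L_k$, we have $\E[d_\tau(u,v)]\le O(k)\cdot d_G(u,v)$.
\end{theorem}
\begin{proof}
Apply~\eqref{eq:B} with $u$ the endpoint of smaller depth.
\end{proof}

\subsection*{AI Disclosure}
The proofs and the text of this paper were produced by Claude, an AI model.

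\begin{thebibliography}{99}\small

\bibitem{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.}, 9:81--100, 1993.

\bibitem{Bartal96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, pages 184--193, 1996.

\bibitem{CKR04}
G.~Calinescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
\emph{SIAM J. Comput.}, 34(2):358--372, 2004.

\bibitem{CJLV08}
A.~Chakrabarti, A.~Jaffe, J.~R. Lee, and J.~Vincent.
Embeddings of topological graphs: Lossy invariants, linearization, and 2-sums.
In \emph{FOCS}, pages 761--770, 2008.

\bibitem{CCCLPP25}
H.-C. Chang, V.~Cohen-Addad, J.~Conroy, H.~Le, M.~Pilipczuk, and M.~Pilipczuk.
Embedding planar graphs into graphs of treewidth $O(\log^3 n)$.
In \emph{SODA}, pages 88--123, 2025.

\bibitem{CCELV26}
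H.-C. Chang, J.~Conroy, W.~Eliot, H.~Le, and Vinayak.
Peeling half the onion: Embedding $k$-outerplanar graphs into $\ell_1$ and
trees with a polynomial distortion (in $k$).
arXiv:2610.10888, 2026.

\bibitem{CCLMST24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Shortcut partitions in minor-free graphs: Steiner point removal, distance
oracles, tree covers, and more.
In \emph{SODA}, pages 5300--5331, 2024.

\bibitem{CGNRS06}
C.~Chekuri, A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair.
Embedding $k$-outerplanar graphs into $\ell_1$.
\emph{SIAM J. Discrete Math.}, 20(1):119--136, 2006.

\bibitem{EGKRTT14}
M.~Englert, A.~Gupta, R.~Krauthgamer, H.~R\"acke, I.~Talgam-Cohen, and
K.~Talwar.
Vertex sparsifiers: New results from old techniques.
\emph{SIAM J. Comput.}, 43(4):1239--1262, 2014.

\bibitem{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
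\emph{J. Comput. Syst. Sci.}, 69(3):485--497, 2004.

\bibitem{Gupta01}
A.~Gupta.
Steiner points in tree metrics don't (really) help.
In \emph{SODA}, pages 220--227, 2001.

\bibitem{GNRS04}
A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair.
Cuts, trees and $\ell_1$-embeddings of graphs.
\emph{Combinatorica}, 24(2):233--269, 2004.

\bibitem{KPR93}
P.~Klein, S.~A. Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{STOC}, pages 682--690, 1993.

\bibitem{KLR19}
R.~Krauthgamer, J.~R. Lee, and H.~Rika.
Flow-cut gaps and face covers in planar graphs.
In \emph{SODA}, pages 525--534, 2019. arXiv:1811.02685.

\bibitem{LN05}
J.~R. Lee and A.~Naor.
Extending Lipschitz functions via random metric partitions.
\emph{Invent. Math.}, 160(1):59--95, 2005.

\bibitem{LS09}
J.~R. Lee and A.~Sidiropoulos.
On the geometry of graphs with a forbidden minor.
In \emph{STOC}, pages 245--254, 2009.

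\bibitem{OpenAI26}
OpenAI.
Planar graph metrics embed into $L_1$ with constant distortion.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{Rao99}
S.~Rao.
Small distortion and volume preserving embeddings for planar and Euclidean
metrics.
In \emph{SoCG}, pages 300--306, 1999.

\end{thebibliography}
\end{document}
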